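\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Separating Gravitational Wave Signals from Instrument Artifacts without Fitting Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glitches that overlap a gravitational wave signal are commonly fitted with a variable number of wavelets. The fit needs trans-dimensional sampling and carries no guarantee on the false alarm probability. Here we describe a statistic that needs no fit. The data are arranged in a matrix in which a Morlet-Gabor wavelet has rank one, the large singular values are suppressed, and the result is matched filtered. We prove that the noise tail is no heavier than that of the matched filter, and that $k$ wavelets of a reference duration, with arbitrary times, frequencies and amplitudes, move the statistic by at most a multiple of $\kappa=k/\sqrt J$. Here $J$ is the number of wavelet bandwidths spanned by the signal. Other durations cost a factor logarithmic in the amplitude. For long inspirals and small $\kappa$, the detection threshold exceeds its Gaussian-noise value by an amount of order $\kappa\sqrt{\ln(1/\kappa)}$, and no test improves on this order. In the same limit, a glitch-fitting Bayes factor held to the same worst-case false alarm requirement has a divergent threshold for every $\kappa>0$. This holds for a class of priors that includes those of Littenberg and Cornish and of BayesWave.
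\end{abstract}

\maketitle

\section{Introduction}

The reach of a gravitational wave search depends on how well it can tell a weak signal from a transient instrument artifact, or ``glitch''. Littenberg and Cornish~\cite{LC} made the glitches part of the model, representing them by a variable number of orthogonal wavelets. In simulated glitchy data they recovered inspirals above a signal-to-noise ratio (SNR) of about 8, where a Gaussian likelihood needed about 16. A single loud sine-Gaussian took about 25 of their wavelets. BayesWave~\cite{BW} replaced the basis by Morlet-Gabor wavelets with continuous parameters, and joint inference of signals and glitches is now the most complete treatment available~\cite{Chat,Hour,Cheung,Hoy}. It is costly, with runs of days on a single event~\cite{Cheung}, and its reliability is established by injections. Glitches too weak to be flagged are known to bias analyses that ignore them~\cite{Udall}.

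We ask for a guarantee that holds for \emph{every} glitch built from $k$ such wavelets, and for the weakest signal that can be detected under that guarantee. We obtain three results. A closed-form statistic provides the guarantee, with no grid, no bound on the amplitudes and no separation between the wavelets (Theorem~\ref{t1}). Its loss of sensitivity has the smallest possible order (Theorem~\ref{t2}). Bayesian glitch fitting does not reach this limit, and its worst-case threshold diverges where ours stays close to the Gaussian-noise value (Theorem~\ref{t3}).

Several lines of earlier work lead here. Allen {\it et al.}~\cite{Allen} proposed truncated matched filters, and heavy-tailed likelihoods~\cite{Rover,Sasli} and inpainting~\cite{Zackay} serve a similar purpose. When the outliers occupy individual samples, the theory is classical. Clipping is due to Huber~\cite{Huber}, and the square root of the sample size is the known critical number of outliers~\cite{Rieder}. Kotekal and Gao~\cite{KG} found the optimal rates for estimating a constant when the outliers are added to the Gaussian noise. These results do not apply to off-grid wavelets, since a loud enough wavelet corrupts every sample. The low rank of Hankel matrices of exponentials has long been used for denoising~\cite{Cadzow,ChenChi}, and Juditsky and Nemirovski~\cite{JN} studied detection with sinusoids as a nuisance. Applying an influence function to the spectrum of a matrix is an idea we take from Minsker~\cite{Minsker}, and the stability of resolvents under low-rank perturbations is a standard tool of random matrix theory~\cite{BS}. To our knowledge the resulting statistic and the three theorems are new.

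Section~\ref{like} defines the detection problem, and section~\ref{matrix} introduces the matrix representation. Sections~\ref{glitch} and~\ref{wave} describe the glitches and the signals. The statistic and its guarantees are given in section~\ref{alg}. Section~\ref{results} contains the optimal threshold and the comparison with glitch fitting, and section~\ref{disc} discusses the limitations. Two lemmas are proved in the Appendix.

\section{Likelihood Models}\label{like}

We take the noise spectrum to be known, and work with whitened Fourier amplitudes $s_j$, $j=0,\dots,N-1$, with $N$ odd. The inner product is $(a|b)=\mathrm{Re}\sum_j a_j^*b_j$. The data are
\begin{equation}
s=\rho u+g+n ,
\end{equation}
where $u$ is a template of unit norm, $\rho$ is the SNR and $g$ is the glitch. The real and imaginary parts of the $n_j$ are independent standard normal variables.

Glitch fitting assigns a prior $\pi$ to $g$ and a prior $\mu$ to the signal amplitude. The Bayes factor for a signal is
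\begin{equation}\label{bayes}
{\cal B}(s)=\int e^{\theta(u|s)-\theta^2/2}\,\frac{Z(s-\theta u)}{Z(s)}\,d\mu(\theta),
\qquad
Z(s)=\int e^{(g|s)-\|g\|^2/2}\,d\pi(g).
\end{equation}

We compare tests as follows. Fix $\alpha,\beta\in(0,1/2)$, and let ${\cal G}_k$ be a class of glitches containing $g=0$. A test \emph{succeeds} at SNR $\rho$ if, for every $g\in{\cal G}_k$, its false alarm probability is at most $\alpha$ and its false dismissal probability is at most $\beta$. The test may use $u$, $\rho$ and $k$. Let $\rho_*$ be the infimum of the SNRs at which some test succeeds. Without glitches, the Neyman-Pearson lemma gives the threshold
\begin{equation}
\rho_0=x_\alpha+x_\beta,\qquad x_\alpha=\Phi^{-1}(1-\alpha),
\end{equation}
where $\Phi$ is the normal distribution function. Thus $\rho_*\ge\rho_0$.

\section{Data Analysis in the Matrix Domain}\label{matrix}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms of a matrix. A \emph{lift} is a real-linear map $\Hk$ from data to matrices with $\|\Hk s\|_F\le\|s\|$. Its noise level is
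\begin{equation}
v=\max\{\|\E WW^\dagger\|,\|\E W^\dagger W\|\},\qquad W=\Hk n .
\end{equation}
We want a lift in which the elementary glitches have rank one.

A Morlet-Gabor wavelet of duration $\tau$, in a segment of length $T$, has the form
\begin{equation}\label{morlet}
g_j=g_0\exp\left[-\frac{(j-j_0)^2}{4\sigma^2}+i\vartheta j\right],\qquad \sigma=\frac{T}{2\pi\tau}.
\end{equation}
The complex number $g_0$ sets the amplitude and phase, and the real numbers $j_0$ and $\vartheta$ set the frequency and time. The negative-frequency image has the same form, and can be counted as a second wavelet when it matters. For $\sigma\ge1$ we define
\begin{equation}\label{lift}
(\Hk s)_{ab}=w(a-b)\,s_{a+b},\qquad w(x)=w_0\,e^{-(x-1/2)^2/4\sigma^2},\qquad 0\le a,b\le \frac{N-1}{2}.
\end{equation}
The symmetry $x\to1-x$ makes the sums of $w(x)^2$ over even and over odd integers equal. We choose $w_0\asymp\sigma^{-1/2}$ so that both are one. At fixed $a+b$, the differences $a-b$ are distinct and have the same parity, so (\ref{lift}) is a lift. The matrices $\E WW^\dagger$ and $\E W^\dagger W$ are diagonal with entries at most $2\sum_xw(x)^2$, so $v\le4$.

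When (\ref{morlet}) is inserted in (\ref{lift}), the terms in $ab$ cancel between the two exponents. Hence \emph{every wavelet of duration $\tau$ has rank one}, whatever its time, frequency, phase and amplitude.

Other glitch models have lifts of their own. For the model of Ref.~\cite{LC}, one places the orthonormal wavelet coefficients on the diagonal. Each excited pixel then has rank one, and $v=1$. For a network, one takes a block diagonal matrix with one block per detector. Theorem~\ref{t1} holds for any lift. The rest of the paper uses (\ref{lift}).

\section{Modeling the Glitches}\label{glitch}

Let ${\cal G}_k$ be the set of all sums of at most $k$ wavelets (\ref{morlet}) of the reference duration. The wavelets may be arbitrarily loud and arbitrarily close together, and they may nearly cancel.

To cover other shapes, fix a cutoff $c>0$ and define the \emph{effective number of wavelets} in any glitch by
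\begin{equation}\label{nu}
\nu(g)=\inf\Big\{\sum_l\min\big(1,\|G_l\|/c\big)\ :\ \Hk g=\sum_lG_l,\ \ \mathrm{rank}\,G_l\le1\Big\}.
\end{equation}
This count is subadditive, and $\nu(g)\le k$ on ${\cal G}_k$. It also remains small when the duration varies, as it does in BayesWave.

\begin{lemma}\label{l1}
Let $g$ be a wavelet (\ref{morlet}) of width $\sigma'\ge1$, with $1/R\le\sigma'/\sigma\le R$, and let $A$ be its SNR before restriction to the band. Then $\nu(g)\le C_R[1+\ln(1+A/c)]$, where $C_R$ depends only on $R$.
\end{lemma}

\section{Modeling the Gravitational Waves}\label{wave}

The template enters through
\begin{equation}
\eta=\|\Hk u\|_F\le1,\qquad U=\Hk u/\eta,\qquad m=\|U\| .
\end{equation}
The number $\eta$ is the fraction of the SNR that the lift retains, and $m$ is small when the template is far from having low rank. Both can be computed for any waveform.

For the asymptotic results we use inspirals in the stationary phase form,
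\begin{equation}\label{spa}
u_j\propto{\cal A}(j/N)\exp[\,i{\cal N}\Psi(j/N)+i\vartheta_cj\,].
\end{equation}
Here ${\cal A}\ge0$ is a fixed continuous function on $[0,1]$ that is not identically zero, $\Psi$ is a fixed $C^3$ function, ${\cal N}$ is of the order of the number of cycles, and $\vartheta_c$ sets the coalescence time. Let $J=N/\sigma$, which is $2\pi\tau$ times the bandwidth. The \emph{long-signal limit} is
\begin{equation}\label{limit}
\sigma\to\infty,\qquad J\to\infty,\qquad {\cal N}/J^2\ \text{bounded},\qquad k/\sqrt J\to\kappa\in(0,\infty).
\end{equation}
The third condition says that $\tau^2\dot f\gtrsim1$, which includes the wavelet durations that best match the chirp. Below, $C,C_1,C_2,\dots$ are positive constants. They may depend on ${\cal A}$, $\Psi$, the bound on ${\cal N}/J^2$, $\alpha$, $\beta$ and the function $\psi_1$ of section~\ref{alg}, but not on $J$ or $\kappa$.

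We have $|u_j|^2\le C/N$. The weight that the lift removes from bin $j$ is a Gaussian tail, of width $\sigma$, in the distance to the band edge. These weights sum to $O(\sigma)$. Every row and column of $\Hk u$ has absolute sum at most $\max_j|u_j|\sum_xw(x)\le C\sqrt{\sigma/N}$, which bounds its operator norm. Therefore
\begin{equation}\label{meta}
1-\eta^2\le C/J,\qquad m\le C/\sqrt J .
\end{equation}

Our lower bounds use weak wavelets scattered along the time-frequency track of the signal.

\begin{lemma}\label{l2}
Fix $A>0$. In the limit (\ref{limit}) there is a random glitch $g$, independent of $n$, that is a sum of wavelets of SNR $A$ and has the following properties. We write $\bar g=\E g$.
\begin{enumerate}
\item[(i)] $P(g\in{\cal G}_k)\to1$.
\item[(ii)] $(u|\bar g)\ge C_1\kappa A$ and $\|\bar g\|\le C\kappa A$, for large $J$.
\item[(iii)] $\mathrm{Var}\,(e|g)\to0$, uniformly over unit vectors $e$.
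\item[(iv)] If $1+\Delta$ is the density of $n+g$ relative to that of $n+\bar g$, then under the law of $n+\bar g$, for large $J$,
\[
1+\E\Delta^2\le\exp\big(C\kappa^2A^4e^{2A^2}\big).
\]
\end{enumerate}
\end{lemma}

\section{The Detection Algorithm}\label{alg}

Choose an odd, compactly supported $C^2$ function $\psi_1$ with $|\psi_1'|\le1$ and $\psi_1(x)=x$ for $|x|\le1$. Set $\psi(x)=c\,\psi_1(x/c)$. The analysis has three steps:
\begin{itemize}
\item \emph{Lift}: form $S=\Hk s$.
\item \emph{Clean}: apply $\psi$ to the singular values of $S$, and set $\hat s=\Hk^\dagger\psi(S)$.
\item \emph{Filter}: compute $\hat\rho(s)=(u|\hat s)/\eta=\mathrm{Re}\,\tr[U^\dagger\psi(S)]$.
\end{itemize}
The cleaning takes one singular value decomposition and does not involve the template. A whole bank can therefore be filtered against $\hat s$ in the usual way.

Expand $\psi_1(\tan\frac\theta2)=\sum_{l\ge1}\hat\psi_l\sin l\theta$ and put $K=2\sum_ll|\hat\psi_l|$. The function of $\theta$ is periodic and $C^2$, so $K$ is finite by the Cauchy-Schwarz inequality. It depends only on $\psi_1$.

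\begin{theorem}\label{t1}
For any lift, and any template with $\eta>0$, the following hold.
\begin{enumerate}
\item[(a)] For all $s$ and $g$, \ $|\hat\rho(s+g)-\hat\rho(s)|\le Kcm\,\nu(g)$.
\item[(b)] For $t\ge0$, \ $P[\hat\rho(n)>t]\le\Phi(-t)$.
\item[(c)] Let $c\ge\rho m$ and $\omega=2\exp[-(c-\rho m)^2/2v]$. For $t\ge0$ and $\delta>0$,
\[
P\big[\hat\rho(n+\rho u)>\eta\rho(1-4\omega)-t-\delta\big]\ge\Phi(t)-8\omega/\delta^2 .
\]
\end{enumerate}
\end{theorem}

We declare a detection when
\begin{equation}\label{rule}
\hat\rho(s)>x_\alpha+Kcmk .
\end{equation}
By (a) and (b), the false alarm probability is at most $\alpha$ for every glitch with $\nu(g)\le k$, even one that depends on the noise. By (a) and (c), the false dismissal probability is at most $\beta$ whenever
\begin{equation}\label{suff}
\eta\rho(1-4\omega)\ge x_\alpha+t+\delta+2Kcmk,\qquad\text{where}\quad\Phi(t)=1-\beta+8\omega/\delta^2 .
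\end{equation}
No limit has been taken. For a bank, $\alpha$ is divided among the templates.

We now prove the theorem. Boldface denotes the Hermitian matrix
$\mathbf X=\left(\begin{smallmatrix}0&X\\X^\dagger&0\end{smallmatrix}\right)$.
An odd function applied to $\mathbf X$ acts on the singular values of $X$. Thus $\hat\rho=\frac12\tr[\mathbf U\psi(\mathbf S)]$, with $\|\mathbf U\|=m$ and $\tr\,\mathbf U^2=2$.

We use the Daleckii-Krein formula~\cite{Bhatia}. For $f\in C^1$, the derivative of $f(\mathbf S)$ in the direction $\mathbf X$ has entries $f_{il}\mathbf X_{il}$ in an eigenbasis of $\mathbf S$. Here $f_{il}=[f(\lambda_i)-f(\lambda_l)]/(\lambda_i-\lambda_l)$, read as $f'(\lambda_i)$ when the eigenvalues coincide.

\subsection{The response to a glitch}

The matrix $V=(c+i\mathbf S)(c-i\mathbf S)^{-1}$ is unitary, and
\begin{equation}
\psi(\mathbf S)=c\sum_l\hat\psi_l\,\frac{V^l-V^{-l}}{2i}.
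\end{equation}
Add a rank-one matrix $G$ to $S$, and mark the new quantities with primes. The resolvent identity gives
\begin{equation}
V'-V=2ic\,(c-i\mathbf S')^{-1}\,\mathbf G\,(c-i\mathbf S)^{-1}.
\end{equation}
This matrix has rank at most two and norm at most $2\|G\|/c$. Its norm is also at most 2, because it is a difference of unitaries. This is the step that removes the amplitude of the glitch.

It follows that $\|V'-V\|_1\le4\min(1,\|G\|/c)$. By telescoping, $\|V'^{\pm l}-V^{\pm l}\|_1$ is at most $l$ times this bound. Hence
\begin{equation}
\tfrac12\big|\tr\,\mathbf U[\psi(\mathbf S')-\psi(\mathbf S)]\big|\le Kcm\,\min(1,\|G\|/c).
\end{equation}
The bound is uniform in $S$. Adding the terms of a decomposition in (\ref{nu}) one at a time proves (a).

\subsection{The response to noise}

Since $|\psi_{il}|\le1$, the map $S\mapsto\psi(S)$ is 1-Lipschitz in the Frobenius norm. Therefore $\hat\rho$ is a 1-Lipschitz function of $s$. It is also odd, so zero is a median of $\hat\rho(n)$. The Gaussian isoperimetric inequality~\cite{Ledoux} states that a 1-Lipschitz function of a standard normal vector exceeds its median by more than $t\ge0$ with probability at most $\Phi(-t)$. This is (b). The same argument applies to any centered Gaussian noise with covariance at most the identity.

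\subsection{The response to a signal}

Let $s=n+\theta u$ with $0\le\theta\le\rho$, and let $\Pi$ be the spectral projector of $\mathbf S$ onto the eigenvalues with $|\lambda|>c$. We first show that
\begin{equation}\label{proj}
\|\E\Pi\|\le\omega .
\end{equation}
Write $\mathbf S=\sum_i\xi_i\mathbf E_i+\theta\eta\mathbf U$, with independent standard normal $\xi_i$ and $\|\sum_i\mathbf E_i^2\|=v$. Expand $\E\,\mathbf S^{2q}$ by Wick's theorem. Each pairing can be written as a product of operators, as in the proof of the noncommutative Khintchine inequality~\cite{Buchholz}.

Reading from the right, the first member of a pair is the map $x\mapsto(\mathbf E_ix)_i$, which creates a tensor index. The second member is its adjoint, which sums over that index. Both act as the identity on any other open indices, and both have norm $\sqrt v$. Each factor $\theta\eta\mathbf U$ has norm at most $\rho m$. Consequently $\|\E\,\mathbf S^{2q}\|\le\E(\sqrt v\,\xi+\rho m)^{2q}$ for a scalar standard normal $\xi$. Summing the series, for $y\ge0$,
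\begin{equation}
\|\E\Pi\|\le\frac{\|\E\cosh y\mathbf S\|}{\cosh yc}\le\frac{e^{y^2v/2}\cosh y\rho m}{\cosh yc}\le2e^{y^2v/2-y(c-\rho m)} .
\end{equation}
The choice $y=(c-\rho m)/v$ gives (\ref{proj}).

Next put $\phi(x)=x-\psi(x)$ and $D(s)=\frac12\tr[\mathbf U\phi(\mathbf S)]$, so that
\begin{equation}\label{split}
\hat\rho(n+\rho u)=\eta\rho+\mathrm{Re}\,\tr(U^\dagger W)-D(n+\rho u).
\end{equation}
The middle term is a centered normal variable with variance at most one.

The divided differences satisfy $0\le\phi_{il}\le2$, and they vanish when both eigenvalues lie in $[-c,c]$. The sum of $|\mathbf U_{il}|^2$ over the remaining pairs is at most $4p$, where $p=\frac12\tr(\mathbf U^2\Pi)$. By (\ref{proj}), $\E p\le\omega$. The derivative formula, with Cauchy-Schwarz for the second bound, gives
\begin{equation}
(u|\nabla D)=\frac\eta2\sum_{i,l}\phi_{il}|\mathbf U_{il}|^2\le4\eta p,\qquad\|\nabla D\|^2\le8p .
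\end{equation}
Since $D$ is odd, $\E D(n)=0$. Integrating the first bound over $\theta$ gives $\E D(n+\rho u)\le4\eta\rho\omega$. The Gaussian Poincar\'e inequality, $\mathrm{Var}\,D\le\E\|\nabla D\|^2$, gives $\mathrm{Var}\,D\le8\omega$. Applying Chebyshev's inequality to $D$ in (\ref{split}) proves (c). \qed

\subsection{A version with explicit constants}

The choice $\psi(S)=S(1+S^\dagger S/c^2)^{-1}$ needs only a matrix inversion. Here $\psi=\frac c2\sin\theta$ and $|\psi'|\le1$, so (a) and (b) hold with $K=1$.

For this choice $\phi'(x)\le3x^2/c^2$, and so $\phi_{il}\le3(\lambda_i^2+\lambda_l^2)/2c^2$. Together with $\|\E\,\mathbf S^2\|\le v+\rho^2m^2$, this gives $\E D\le3\eta\rho(v+\rho^2m^2)/c^2$. A 1-Lipschitz function of a standard normal vector falls $t$ below its mean with probability at most $e^{-t^2/2}$~\cite{Ledoux}. The rule (\ref{rule}) therefore succeeds whenever
\begin{equation}
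\eta\rho\left[1-\frac{3(v+\rho^2m^2)}{c^2}\right]\ge x_\alpha+\sqrt{2\ln(1/\beta)}+2cmk .
\end{equation}

\section{Results}\label{results}

\subsection{The Weakest Detectable Signal}

\begin{theorem}\label{t2}
There is a $\kappa_0>0$ such that, in the limit (\ref{limit}) with $\kappa\le\kappa_0$,
\begin{equation}\label{main}
C_2\,\kappa\sqrt{\ln(1/\kappa)}\ \le\ \liminf(\rho_*-\rho_0)\ \le\ \limsup(\rho_*-\rho_0)\ \le\ C_3\,\kappa\sqrt{\ln(1/\kappa)} .
\end{equation}
The rule (\ref{rule}) attains the upper bound. For every finite $\kappa$, it succeeds at an SNR of at most $C(1+\kappa)$ when $J$ is large.
\end{theorem}

Since $\rho_*$ is nondecreasing in $k$, the Gaussian-noise threshold is attained asymptotically \emph{if and only if} $k=o(\sqrt J)$. If the durations vary by a factor $R$ and the SNRs are at most $A$, Lemma~\ref{l1} shows that the upper bound holds with $k$ replaced by $C_Rk[1+\ln(1+A)]$.

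\begin{proof}[Proof of the upper bound]
By (\ref{meta}), $\eta\to1$, $mk\le C\kappa$, and $\rho m\le1$ for bounded $\rho$ and large $J$. For small $\kappa$, take $c=1+\sqrt{8\ln(2/\kappa^3)}$ and $\delta=\kappa$. Since $v\le4$, we have $\omega\le\kappa^3$, and so $t\le x_\beta+C\kappa$ in (\ref{suff}). That condition then holds at $\rho=\rho_0+C_3\kappa\sqrt{\ln(1/\kappa)}$. For general $\kappa$, take $\delta=1$ and a constant $c$ for which $\omega\le\beta/16$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Use the glitch of Lemma~\ref{l2} with $A^2=\frac18\ln(1/\kappa)$. For small $\kappa$, part (iv) gives $\E\Delta^2\le\chi^2$, where $\chi^2=C\kappa^{7/4}\ln^2(1/\kappa)$. No test succeeds below $\rho_0$, so it is enough to exclude $\rho_0\le\rho\le\rho_0+C_1\kappa A/2$. For such $\rho$, part (ii) shows that $\varrho=\|\rho u-\bar g\|$ satisfies
\begin{equation}\label{dist}
\rho_0/2\le\varrho\le\rho_0-C_1\kappa A/2+O(\kappa^2A^2).
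\end{equation}

Take expectations under the law of $n+\bar g$. Let $X$ be the component of $s-\bar g$ along $\rho u-\bar g$, which is a standard normal variable. The glitch-free signal $n+\rho u$ has relative density $L=e^{\varrho X-\varrho^2/2}$. Let $\lambda$ be the value of $L$ at $X=x_\alpha$.

By (i), a successful test accepts the data $n+g$ as a signal with probability at most $\alpha+o(1)$. Its detection probability $P_d$ on $n+\rho u$ therefore obeys
\begin{equation}
P_d\le\lambda\alpha+\E\,(L-\lambda-\lambda\Delta)_++o(1).
\end{equation}
We use the inequality $(x-y)_+\le x_+-y\,1_{x>0}+|y|\,1_{|x|\le|y|}$, together with $\lambda\alpha+\E(L-\lambda)_+=\Phi(\varrho-x_\alpha)$. These give
\begin{equation}
P_d\le\Phi(\varrho-x_\alpha)-\lambda\,\E[\Delta\,1_{X>x_\alpha}]+\lambda\,\E\big[|\Delta|\,1_{|L-\lambda|\le\lambda|\Delta|}\big]+o(1).
\end{equation}

The first expectation is the change in $P(X>x_\alpha)$ when $\bar g$ is replaced by $g$. It tends to zero by (iii). In the second we separate $|\Delta|>r$ from $|\Delta|\le r$, where $r\le1/2$. This bounds it by
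\[
\chi^2/r+r\,P(|L/\lambda-1|\le r)\le\chi^2/r+Cr^2 .
\]
Taking $r=\chi^{2/3}$, we obtain
\begin{equation}
P_d\le\Phi(\varrho-x_\alpha)+C\kappa^{7/6}\ln^{4/3}(1/\kappa)+o(1),
\end{equation}
uniformly in $\rho$. By (\ref{dist}), the first term falls short of $1-\beta$ by at least a constant times $\kappa A$. For small $\kappa$ this shortfall exceeds the second term, so $P_d<1-\beta$ and the test does not succeed.
\end{proof}

\subsection{Comparison with Glitch Fitting}

We allow any glitch prior $\pi$, which may depend on $N$, that meets two conditions:
\begin{enumerate}
\item[(P1)] It is invariant under cyclic time translations, or under permutations and sign changes of the coefficients in some orthonormal basis.
\item[(P2)] It does not rule out quiet data: $\pi(\|g\|^2\le\epsilon_NN)\ge e^{-\epsilon_NN}$ for some $\epsilon_N\to0$.
\end{enumerate}
The pixel prior of Ref.~\cite{LC} has the second symmetry. A prior with uniformly distributed arrival times, as in BayesWave, has the first when the segment is treated as periodic. Both satisfy (P2), because they give appreciable weight to small numbers of wavelets. The conditions place no restriction on the glitch shapes or on the largest number of wavelets.

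\begin{theorem}\label{t3}
Let $\pi$ satisfy (P1) and (P2), and let $\mu$ be a fixed prior on a bounded interval $(0,\theta_1]$. Let $\rho_{\cal B}$ be the infimum of the SNRs at which some threshold on the Bayes factor (\ref{bayes}) succeeds. In the limit (\ref{limit}), $\rho_{\cal B}\to\infty$ for every $\kappa>0$.
\end{theorem}

Letting $\kappa$ tend to zero slowly enough, we obtain values of $k$ for which the threshold of (\ref{rule}) tends to $\rho_0$ while $\rho_{\cal B}\to\infty$.

\begin{proof}
The posterior mean of the glitch is $\hat g(s)=\nabla\ln Z(s)$. We show that in Gaussian noise it has no component along $u$, and that the glitches of Lemma~\ref{l2} are too inconspicuous to change this.

\emph{Step 1: $\|\hat g(n)\|^2/N\to0$ in probability.} The argument is that of Schwartz~\cite{Schwartz}. Restrict the integral for $Z$ to the set in (P2) and apply Jensen's inequality. This shows that $Z(n)\ge e^{-o(N)}$ with probability tending to one.

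Fix $\epsilon>0$. The event $F=\{\|n\|^2\le(2+\epsilon/2)N\}$ also has probability tending to one. For $y\ge0$,
\[
\E\,e^{-y\|n+g\|^2}\le\exp\big[-y(2N+\|g\|^2)+y^2(2N+2\|g\|^2)\big].
\]
For $\|g\|^2\ge\epsilon N$, the Chernoff bound then gives a constant $c_\epsilon>0$ such that
\begin{equation}
\E\big[1_F\,e^{(g|n)-\|g\|^2/2}\big]=P\big[\|n+g\|^2\le(2+\epsilon/2)N\big]\le e^{-c_\epsilon\|g\|^2}.
\end{equation}
Multiply by $\|g\|$ and integrate over $\pi$ on the set $\|g\|^2\ge\epsilon N$. The result is exponentially small in $N$. By Markov's inequality and the lower bound on $Z$, the contribution of this set to $\hat g(n)$ tends to zero in probability. The rest has norm at most $\sqrt{\epsilon N}$, and $\epsilon$ was arbitrary.

\emph{Step 2: $(u|\hat g(n))\to0$ in probability.} The noise is invariant under the symmetry in (P1), so the law of $\hat g(n)$ is invariant too. Averaged over time translations, $(u|\hat g)^2$ is at most $\sum_j|u_j|^2|\hat g_j|^2\le C\|\hat g\|^2/N$, by Parseval's theorem. Averaged over permutations and sign changes, it equals $\|\hat g\|^2/2N$. In either case
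\[
P\big[\,|(u|\hat g)|>\delta,\ \|\hat g\|^2\le\epsilon N\,\big]\le C\epsilon/\delta^2 ,
\]
and the claim follows from Step 1.

\emph{Step 3: the Bayes factor reduces to the matched filter.} Suppose one sequence of laws has a density with bounded second moment relative to another. By Cauchy-Schwarz, events whose probability vanishes under the second also vanish under the first. This applies to shifts of $n$ by vectors of bounded norm. By parts (ii) and (iv) of Lemma~\ref{l2}, it also carries vanishing probabilities from $n$ to $n+g$ and its bounded shifts, for any fixed $A$.

Thus both $(u|\hat g(s))$ and $(u|\hat g(s-\theta_1u))$ tend to zero in probability, whether $s=n+\rho u$ with $\rho$ bounded or $s=n+g$. The function $\ln Z$ is convex, so for $0\le\theta\le\theta_1$,
\begin{equation}
\theta\,(u|\hat g(s-\theta_1u))\le\ln Z(s)-\ln Z(s-\theta u)\le\theta\,(u|\hat g(s)).
\end{equation}
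In both cases it follows that
\begin{equation}
\ln{\cal B}(s)=\ln\int e^{\theta(u|s)-\theta^2/2}\,d\mu(\theta)+o_P(1),
\end{equation}
and the integral is a fixed, continuous, strictly increasing function of $(u|s)$.

\emph{Step 4: the glitches outrank the signal.} Given any $\rho_1$, choose $A$ with $C_1\kappa A>\rho_1+1$. By parts (ii) and (iii) of Lemma~\ref{l2}, $(u|g)>\rho_1$ with probability tending to one. By Step 3, for any threshold and any $\rho\le\rho_1$, the Bayes factor exceeds the threshold on $n+g$ at least as often as on $n+\rho u$, up to $o(1)$. In view of (i), success would require $1-\beta\le\alpha+o(1)$, which is false. Hence $\rho_{\cal B}\ge\rho_1$ for large $J$.
\end{proof}

The proof identifies the weakness. A glitch model that leaves Gaussian noise essentially untouched must also pass a population of weak wavelets, and their effects add coherently along the track. Our statistic accepts a small loss in Gaussian noise, of order $\omega$, and in return caps the effect of every wavelet.

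\section{Discussion}\label{disc}

We set out to replace the fitting of glitches by a procedure with guaranteed performance. The statistic $\hat\rho$ handles wavelets with continuous parameters and unbounded amplitudes, without sampling. For long inspirals it keeps the Gaussian-noise sensitivity for as many wavelets as any test can, and its excess threshold (\ref{main}) has the optimal order. Glitch-fitting Bayes factors satisfying (P1) and (P2) do neither.

These are worst-case statements. The glitches of Lemma~\ref{l2} are aligned with the template, and a Bayes factor remains the best statistic on average when the glitches really are drawn from its prior. Theorem~\ref{t3} treats a waveform known up to its amplitude and a known noise spectrum. It does not cover priors that insist on a fixed density of glitches in the time-frequency plane.

We have run no simulations and analyzed no detector data. The constants in Theorem~\ref{t2} are not matched, and we make no claim about the gain at a particular signal length. Theorem~\ref{t1} holds for short signals as well, but is of little use when $m$ is of order one. The wavelets are defined in the whitened data, and any departure from that shape must be counted through $\nu(g)$. Signals with $\rho m\gtrsim c$ are themselves suppressed by the cleaning, so a search should run several cutoffs and divide $\alpha$ among them.

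Two questions remain open. The first is whether the logarithm in Lemma~\ref{l1} can be avoided by another statistic when the durations are free. The second is the exact growth of $\rho_*$ at large $\kappa$, where the results for sample-wise outliers~\cite{KG} suggest that our linear bound can be lowered by a factor $\sqrt{\ln\kappa}$.

\appendix
\section*{Appendix: Proofs of the Lemmas}

\subsection{Wavelets of other durations}

It suffices to take $R>1$. Put $x=a-j_0/2-1/4$ and $y=b-j_0/2+1/4$. Up to phases that multiply the rows and columns,
\begin{equation}
(\Hk g)_{ab}=g_0w_0\,e^{-p(x^2+y^2)}e^{2qxy},\qquad p=\frac{\sigma^{-2}+\sigma'^{-2}}4,\qquad q=\frac{\sigma^{-2}-\sigma'^{-2}}4 .
\end{equation}
We have $|q|\le rp$ with $r=(R^2-1)/(R^2+1)<1$. Expanding $e^{2qxy}$ in powers gives rank-one matrices $G_l$, $l\ge0$. Using $t^l/l!\le e^t$ with $t=2p\sqrt r\,x^2$,
\begin{equation}
\frac{(2|q|)^l}{l!}\sum_xx^{2l}e^{-2px^2}\le r^{l/2}\sum_xe^{-2p(1-\sqrt r)x^2}\le C_R\,\sigma\,r^{l/2},
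\end{equation}
and the same holds for $y$. Since $|g_0|w_0\le C_RA/\sigma$, we get $\|G_l\|\le C_RA\,r^{l/2}$. Summing $\min(1,\|G_l\|/c)$ over $l$ proves Lemma~\ref{l1}. \qed

\subsection{Glitches along the track}

Choose a closed interval inside $(0,1)$ on which ${\cal A}>0$. Place $J'\asymp J$ centers $j_l$, spaced by $4\sigma$, with $j_l/N$ in this interval. Let $d_l$ be the unit-norm wavelet (\ref{morlet}) centered at $j_l$, with $\vartheta=\vartheta_c+{\cal N}\Psi'(j_l/N)/N$.

Substitute $j=j_l+\sigma x$ in the overlap $\sum_jd_{l,j}^*u_j$. The quadratic term in the phase is $q_lx^2/2$, where $q_l={\cal N}\Psi''(j_l/N)/J^2$ is bounded. The cubic remainder is $O(|x|^3/J)$. Up to a phase and a factor comparable to $J^{-1/2}$, the overlap is therefore a Riemann sum equal to
\begin{equation}
{\cal A}(j_l/N)\int e^{-x^2/4+iq_lx^2/2}\,dx+o(1),
\end{equation}
uniformly in $l$. The modulus of this expression is bounded away from zero. We can thus choose the phases of the $d_l$ so that $(u|d_l)\ge C_4/\sqrt J$.

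The Gram matrix $\Gamma_{ll'}=(d_l|d_{l'})$ obeys $|\Gamma_{ll'}|\le(1+o(1))e^{-2(l-l')^2}$. Its absolute row sums, and hence its norm, are at most 2 for large $J$.

Let $g=A\sum_l\xi_ld_l$, where the $\xi_l$ are independent and equal 1 with probability $\varepsilon=k/2J'$ and 0 otherwise. Note that $\varepsilon\to0$. The number of wavelets has mean $k/2\to\infty$ and variance at most $k/2$, which gives (i). Next,
\begin{equation}
(u|\bar g)\ge\frac{C_4Ak}{2\sqrt J},\qquad\|\bar g\|^2\le2J'\varepsilon^2A^2,\qquad\mathrm{Var}\,(e|g)\le2\varepsilon A^2 ,
\end{equation}
which give (ii) and (iii).

For (iv), let $g'$ be an independent copy of $g$, with indicators $\xi'$. A Gaussian integral gives
\begin{equation}
1+\E\Delta^2=\E\,e^{(g-\bar g|g'-\bar g)}=\E\exp\sum_lt_l(\xi_l-\varepsilon),\qquad t=A^2\,\Gamma(\xi'-\varepsilon).
\end{equation}
Here $|t_l|\le2A^2$ and $\sum_lt_l^2\le4A^4\sum_l(\xi_l'+\varepsilon^2)$. Averaging over $\xi$ at fixed $\xi'$ gives at most
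\begin{equation}
\exp\Big[\varepsilon\sum_l(e^{t_l}-1-t_l)\Big]\le\exp\Big[\gamma\sum_l(\xi_l'+\varepsilon^2)\Big],\qquad\gamma=2\varepsilon A^4e^{2A^2}.
\end{equation}
For large $J$ we have $\gamma\le1$. The average over $\xi'$ is then at most
\[
\exp\big[J'\varepsilon(e^\gamma-1)+J'\varepsilon^2\gamma\big]\le e^{3J'\varepsilon\gamma}.
\]
Since $J'\varepsilon^2\le C\kappa^2$, this proves (iv). \qed

\end{document}
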